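\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\Theta}
\newcommand{\ser}{\langle\!\langle e\rangle\!\rangle}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
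\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}

\title{Taylor series and the NC-Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's theorem that the Fourier-Mukai transform of a complex with
at most one-dimensional support lifts to a bounded complex of vector bundles on the standard
NC-smooth thickening of an abelian variety, and hence on its Moyal quantizations.
The lifting is obtained by replacing a \v Cech differential with its Taylor series.
\end{abstract}

\maketitle

\centerline{\sc Introduction}

\medskip

An NC-smooth thickening of a smooth variety, in the sense of Kapranov \cite{Kapranov}, replaces
the structure sheaf by a sheaf of algebras modeled on a completed free associative algebra.
Polishchuk and Tu \cite{P-Tu} showed how to produce one from a torsion free connection. For an
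abelian variety $A$ with its invariant connection the result is the {\it standard} thickening
$A^{NC}$. Its functions are power series in noncommuting variables, with coefficients in $\OO_A$,
satisfying a simple system of differential equations (see Sec.\ \ref{taylor-sec}).

Polishchuk proved in \cite[Thm.\ 1.2.1]{P} that $E\in D^b(A)$ lifts to a bounded complex of vector
bundles on $A^{NC}$ whenever its Fourier-Mukai transform is supported on a closed subset
$Z\sub\hat{A}$ of dimension $\le 1$, and that for fixed $Z$ the lifting can be made functorial.
He deduced that the theta divisor of a Jacobian carries a sheaf of rank $1$ which lifts, and
conjectured that this property singles out Jacobians. His proof rests on \cite[Sec.\ 4.3]{P-Tu}.
One first extends the Poincar\'e bundle to $A^{NC}\times U$, where $U$ is a union of two affine
open sets covering $Z$, and forms an integral transform with this noncommutative kernel. One then
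has to show that the derived push-forwards so obtained are perfect. This is reduced by d\'evissage
to sheaves on points and on smooth curves, where it is the finiteness theorem
\cite[Thm.\ 4.3.6]{P-Tu}.

In this note we prove the same result (Theorem \ref{main-thm}) from the equations defining
$A^{NC}$ and standard facts about coherent sheaves. The main point is the following observation
(Proposition \ref{ker-prop}).

\medskip

\noindent
{\it If a vector bundle on $A$ is the kernel of a locally split $\OO$-linear surjection between
two $D$-modules, then it extends to a vector bundle on $A^{NC}$.}

\medskip

\noindent
Indeed, every $\OO$-linear map of $D$-modules, horizontal or not, lifts to $A^{NC}$ by means of its
Taylor series. Locally the surjection is a component of an isomorphism, and the lifting of an
isomorphism is invertible because its constant term is. We apply this to the two-term \v Cech
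complex computing the ordinary Fourier-Mukai transform. Thus all push-forwards are taken on
commutative varieties, and the noncommutative kernel, the finiteness theorem and the d\'evissage
are no longer needed. Singular and nonreduced supports require no separate treatment, and each
object is sent directly to a global complex of vector bundles. The consequences for theta divisors
and for deformation quantization are recovered in Cor.\ \ref{theta-cor} and Cor.\ \ref{moyal-cor}.

Several ingredients come from earlier work. The idea of covering $Z$ by two affine sets and
choosing connections on the Poincar\'e bundle over them is taken from \cite{P-Tu} and \cite{P}.
The module on $A^{NC}$ attached to a $D$-module was introduced in \cite[Sec.\ 3]{P-Tu}. It is shown
there not to depend on the connection up to isomorphism, which corresponds to the case $\phi=\id$
of Lemma \ref{taylor-lem}(iii). The symmetrized Taylor series is the flat case of Fedosov's
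quantization map \cite{Fedosov}. What we add is its application to the \v Cech differential and to
a local splitting of that differential.

\bigskip

\noindent
{\it Conventions and notations}. The ground field is $\C$. Throughout, $A$ is an abelian variety of
dimension $g$, $\OO=\OO_A$, $\PP$ is the Poincar\'e bundle on $A\times\hat{A}$, and $p,q$ are the
projections to $A$ and $\hat{A}$. We write $D^b(X)$ for $D^b(\Coh X)$, and $D^b_Z(X)$ for the full
subcategory of complexes with cohomology supported on $Z$. Modules are left modules, and vector
bundles are locally free modules of finite rank. As in \cite{P}, $\Per(A^{NC})$ is the full
subcategory of the derived category of $\OO^{NC}$-modules whose objects are bounded complexes of
vector bundles. Such a complex $\wt{E}$ {\it extends} $E$ if $\OO\ot_{\OO^{NC}}\wt{E}\simeq E$.

\section{Taylor series and extensions to the standard thickening}

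\subsection{Lifting $\OO$-linear maps}\label{taylor-sec}

Fix a basis $\pa_1,\ldots,\pa_g$ of invariant vector fields on $A$. A {\it $D$-module} on an open
subset of $A$ is an $\OO$-module $M$, not necessarily coherent, with commuting $\C$-linear
operators $\nabla_1,\ldots,\nabla_g$ such that $\nabla_i(fm)=\pa_i(f)m+f\nabla_i(m)$.
If $M$ and $N$ are $D$-modules then so is $\underline{\Hom}_{\OO}(M,N)$, with
$\nabla_i\phi=\nabla_i\circ\phi-\phi\circ\nabla_i$. A map $\phi$ is {\it horizontal} if
$\nabla_i\phi=0$ for all $i$.

Let $M\ser$ be the sheaf of formal series $\sum_w m_w w$, where $m_w\in M$ and $w$ runs over the
words in noncommuting letters $e_1,\ldots,e_g$. Let $\de_i$ be the derivation of the free algebra
on these letters with $\de_i(e_i)=1$ and $\de_i(e_j)=0$ for $j\neq i$. Define operators $D_i$ on
$M\ser$ termwise by $D_i(mw)=\nabla_i(m)w+m\de_i(w)$, and set
$$M^{NC}:=\bigcap_{i=1}^g\ker(D_i)\sub M\ser.$$
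We denote by $\eps:M^{NC}\to M$ the constant term.

For $M=\OO$ and $\nabla_i=\pa_i$, the $D_i$ are derivations, so $\OO^{NC}$ is a sheaf of algebras.
This sheaf, with the homomorphism $\eps:\OO^{NC}\to\OO$, is by definition the structure sheaf of
$A^{NC}$. (To match the notation of \cite{P-Tu} and \cite[Sec.\ 2.1]{P}, view the $e_i$ as the
invariant $1$-forms dual to the $\pa_i$. Then $\OO\ser=\hat{T}_{\OO}(\Om^1)$, and the differential
whose kernel defines $\OO^{NC}$ there is $\sum_i e_i\ot D_i$.) By the Leibniz rule, left
multiplication makes $M^{NC}$ an $\OO^{NC}$-module.

\begin{lem}\label{taylor-lem}
To every $\OO$-linear map $\phi:M\to N$ of $D$-modules one can assign an $\OO^{NC}$-linear map
$\phi^{NC}:M^{NC}\to N^{NC}$, additively in $\phi$ and compatibly with restriction to open subsets,
so that the following holds.

\noindent
(i) $\eps\circ\phi^{NC}=\phi\circ\eps$.

\noindent
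(ii) A horizontal map acts coefficientwise, and $(\psi\phi)^{NC}=\psi^{NC}\phi^{NC}$ if at least one
of $\phi$, $\psi$ is horizontal.

\noindent
(iii) If $\phi$ is an isomorphism of $\OO$-modules then $\phi^{NC}$ is an isomorphism.
\end{lem}

\begin{proof}
Consider the Taylor series $T(\phi)=\sum_{n\ge 0}T_n\in\underline{\Hom}_{\OO}(M,N)\ser$, where
$T_0=\phi$ and
\begin{equation}\label{taylor-eq}
T_n=\frac{(-1)^n}{n!}\sum_{i_1,\ldots,i_n}(\nabla_{i_1}\cdots\nabla_{i_n}\phi)\,
e_{i_1}\cdots e_{i_n}.
\end{equation}
The operator $\de_i$ deletes a letter $e_i$ from one of $n$ positions. Since the $\nabla_j$
commute, all positions contribute equally, and we get $\de_iT_n=-\nabla_iT_{n-1}$. Hence
$D_iT(\phi)=0$.

Let a series $\Psi\in\underline{\Hom}_{\OO}(M,N)\ser$ map $M\ser$ to $N\ser$ by multiplication on
the right, according to the rule $(mw)\cdot(\psi v)=\psi(m)\,wv$ for words $w,v$. This map commutes
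with left multiplication by $\OO\ser$, and
$$D_i(s\cdot\Psi)=D_i(s)\cdot\Psi+s\cdot D_i(\Psi).$$
Therefore $s\mapsto s\cdot T(\phi)$ commutes with all the $D_i$. We define $\phi^{NC}$ to be its
restriction to $M^{NC}$.

Property (i) is clear. Property (ii) follows from \eqref{taylor-eq}, since a horizontal map is its
own Taylor series and composition with it commutes with the $\nabla_i$. If $\phi$ is an
isomorphism, then $s\mapsto s\cdot T(\phi)$ has the form $\phi\circ(1-\nu)$, where $\nu$ increases
the length of words. So it is an isomorphism $M\ser\to N\ser$, with inverse
$(1+\nu+\nu^2+\ldots)\circ\phi^{-1}$. As it commutes with the $D_i$, it identifies $M^{NC}$ with
$N^{NC}$.
\end{proof}

Note that $\eps:\OO^{NC}\to\OO$ is surjective, since $\eps(T(f))=f$. Also, an element of $\OO^{NC}$
with constant term $1$ is a unit: it is invertible in $\OO\ser$, and its inverse is again killed by
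the derivations $D_i$.

\begin{prop}\label{ker-prop}
Let $\phi:M\to N$ be an $\OO$-linear map of $D$-modules on $A$. Assume that $\phi$ is locally a
split surjection of $\OO$-modules and that $E=\ker(\phi)$ is a vector bundle. Then
$\wt{E}=\ker(\phi^{NC})$ is a vector bundle on $A^{NC}$, and $\eps$ induces an isomorphism
$\OO\ot_{\OO^{NC}}\wt{E}\simeq E$.
\end{prop}

\begin{proof}
By Lemma \ref{taylor-lem}(i), $\eps$ maps $\wt{E}$ to $E$, so both assertions are local. Locally
there is an $\OO$-linear map $r:M\to\OO^k$ such that $(r,\phi):M\to\OO^k\oplus N$ is an
isomorphism. By Lemma \ref{taylor-lem}(ii),(iii),
$$(r^{NC},\phi^{NC})=(r,\phi)^{NC}:M^{NC}\to(\OO^{NC})^k\oplus N^{NC}$$
is an isomorphism too. Thus $r^{NC}$ identifies $\wt{E}$ with $(\OO^{NC})^k$, while $r$ identifies
$E$ with $\OO^k$. Since $\eps\circ r^{NC}=r\circ\eps$, the map $\eps:\wt{E}\to E$ becomes
$\eps:(\OO^{NC})^k\to\OO^k$.
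\end{proof}

\subsection{Lifting the Fourier-Mukai transform}

Let
$$F=Rp_*(\PP\ot q^*(-)):D^b(\hat{A})\to D^b(A)$$
be the Fourier-Mukai transform, and let $\hat{F}$ be the transform with the same kernel in the
opposite direction. For a sheaf $G$ on $\hat{A}$ we put $F^i(G)=R^ip_*(\PP\ot q^*G)$.

\begin{thm}\label{main-thm}
{\rm (\cite[Thm.\ 1.2.1]{P})} For every closed subset $Z\sub\hat{A}$ of dimension $\le 1$ there is
a functor
$$F^{NC}:D^b_Z(\hat{A})\to\Per(A^{NC})$$
together with a natural isomorphism $\OO\ot_{\OO^{NC}}F^{NC}(G)\simeq F(G)$. In particular, every
$E\in D^b(A)$ such that $\hat{F}(E)$ has support of dimension $\le 1$ extends to a bounded complex
of vector bundles on $A^{NC}$.
\end{thm}

\begin{proof}
Let $\Coh_Z$ be the category of coherent sheaves on $\hat{A}$ with set-theoretic support in $Z$, and
let $\II\sub\Coh_Z$ be the full subcategory of sheaves $G$ with $F^i(G)=0$ for $i>0$.
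Since $\dim Z\le 1$, a very ample line bundle $\OO_{\hat{A}}(1)$ has two sections $s_1,s_2$ without
common zeros on $Z$. The open sets $U_j=\{s_j\neq 0\}$ and $U_{12}=U_1\cap U_2$ are affine, and
$Z\sub U_1\cup U_2$.

\medskip

\noindent
{\it Step 1: the functor on sheaves}. For $G\in\Coh_Z$ and $\alpha\in\{1,2,12\}$, let $M_\alpha(G)$
be the push-forward of $(\PP\ot q^*G)|_{A\times U_\alpha}$ under the affine morphism
$A\times U_\alpha\to A$. We have the Mayer-Vietoris exact sequence of quasicoherent sheaves
\begin{equation}\label{cech-eq}
0\to F^0(G)\to M_1(G)\oplus M_2(G)\xrightarrow{\ \phi_G\ }M_{12}(G)\to F^1(G)\to 0.
\end{equation}
For each $\alpha$, fix a flat connection on $\PP|_{A\times U_\alpha}$ relative to $U_\alpha$ (see
Lemma \ref{conn-lem} below). No compatibility between the three choices is required. These
connections are linear over $q^{-1}\OO_{U_\alpha}$, so they make each $M_\alpha(G)$ a $D$-module,
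and morphisms $G\to G'$ induce horizontal maps $M_\alpha(G)\to M_\alpha(G')$. By Lemma
\ref{taylor-lem}(ii), $\phi_G^{NC}$ is natural in $G$. Hence
$$\wt{F}(G):=\ker(\phi_G^{NC})$$
is an additive functor of $G$, equipped with a natural map $\eps:\wt{F}(G)\to F^0(G)$.

For an affine open $W\sub A$, the module $\Gamma(W\times U_\alpha,\PP)$ is a direct summand of some
$(\OO(W)\ot_{\C}\OO_{\hat{A}}(U_\alpha))^k$. Hence $\Gamma(W,M_\alpha(G))$ is a direct summand of
the free $\OO(W)$-module $(\OO(W)\ot_{\C}G(U_\alpha))^k$, so it is projective. Now let $G\in\II$.
Then $\phi_G$ is surjective, so it splits over $W$. Its kernel $F^0(G)$ is then projective over
$W$, and it is coherent because $p$ is proper, so it is a vector bundle. By Proposition
\ref{ker-prop}, $\wt{F}(G)$ is a vector bundle on $A^{NC}$ extending $F^0(G)$.

Applying $\wt{F}$ termwise, we get an exact functor from the homotopy category $K^b(\II)$ to the
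homotopy category of bounded complexes of vector bundles on $A^{NC}$, with natural isomorphisms
in $D^b(A)$
\begin{equation}\label{reduction-eq}
\OO\ot_{\OO^{NC}}\wt{F}(G^\bullet)\simeq F^0(G^\bullet)\simeq F(G^\bullet).
\end{equation}

\medskip

\noindent
{\it Step 2: acyclic complexes}. We claim that if $G^\bullet\in K^b(\II)$ is acyclic then so is
$\wt{F}(G^\bullet)$. Let $Q^\bullet$ be the stalk of the latter at $x\in A$, and let
$I=\ker(\OO^{NC}_x\to\OO_x)$. Then $Q^\bullet$ is a bounded complex of finitely generated projective
modules, and $Q^\bullet/IQ^\bullet$ is acyclic by \eqref{reduction-eq}. Since $1+I$ consists of
units, Nakayama's lemma shows that the differential into the last term of $Q^\bullet$ is
surjective, hence split. Removing a contractible summand leaves a shorter complex with the same
properties, and the claim follows by induction.

\medskip

\noindent
{\it Step 3: resolutions}. The Koszul complex of $(s_1^n,s_2^n)$ is locally split exact near $Z$.
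So for a bounded complex $G^\bullet$ in $\Coh_Z$ it gives an exact sequence of complexes
\begin{equation}\label{koszul-eq}
0\to G^\bullet\to G^\bullet(n)^{\oplus 2}\to G^\bullet(2n)\to 0.
\end{equation}
For $n\gg 0$ all terms of $G^\bullet(n)$ and $G^\bullet(2n)$ lie in $\II$, by Serre vanishing for
the projective morphism $p$. Thus $G^\bullet$ maps quasi-isomorphically to an object of $K^b(\II)$,
namely the total complex of $G^\bullet(n)^{\oplus 2}\to G^\bullet(2n)$. As usual (see
\cite[Prop.\ I.3.3]{H}), it follows that $D^b(\Coh_Z)$ is equivalent to the quotient of $K^b(\II)$
by the acyclic complexes. Moreover, the natural functor $D^b(\Coh_Z)\to D^b_Z(\hat{A})$ is an
equivalence, as it is for any closed subset of a noetherian scheme (see \cite[Lem.\ 2.1]{Orlov}).
By Step 2, $\wt{F}$ therefore induces a functor $F^{NC}:D^b_Z(\hat{A})\to\Per(A^{NC})$, and
\eqref{reduction-eq} is the required isomorphism.

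\medskip

Finally, Mukai's inversion theorem \cite[Thm.\ 2.2]{Mukai} gives $E\simeq F(G)$ with
$G=(-1)^*\hat{F}(E)[g]$. Taking $Z$ to be the support of $G$, we get the last assertion.
\end{proof}

The connections used in Step 1 are classical: they correspond to sections of the universal vector
extension of $\hat{A}$ (see \cite{MM}). Here is a direct argument for their existence.

\begin{lem}\label{conn-lem}
For every affine open $U\sub\hat{A}$, the line bundle $\PP|_{A\times U}$ has a flat connection
relative to $U$.
\end{lem}

\begin{proof}
The obstruction to a relative connection is the relative Atiyah class, which lies in
$H^1(A,\Om^1_A)\ot\OO_{\hat{A}}(U)$. As $U$ varies, these classes form a regular map
$\hat{A}\to H^1(A,\Om^1_A)$. It is constant since $\hat{A}$ is projective, and it vanishes at $0$
since $\PP|_{A\times 0}$ is trivial. So relative connections exist. Two of them differ by an
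element of $H^0(A,\Om^1_A)\ot\OO_{\hat{A}}(U)$, and global $1$-forms on $A$ are closed, so they
have the same curvature. The curvatures thus form a regular map $\hat{A}\to H^0(A,\Om^2_A)$, which
vanishes for the same reason.
\end{proof}

\begin{rems}\label{two-term-rem}
1. By \eqref{koszul-eq}, for a sheaf $G\in\Coh_Z$ and $n\gg0$ the object $F^{NC}(G)$ is represented
by the two-term complex of vector bundles $\wt{F}(G(n))^{\oplus 2}\to\wt{F}(G(2n))$.

\noindent
2. Taylor series are not multiplicative: for functions $f$ and $f'$, the quadratic term of
$T(f)T(f')-T(ff')$ is $\frac{1}{2}\sum_{i,j}\pa_i(f)\pa_j(f')[e_i,e_j]$. So the lifted differentials
of a longer \v Cech complex need not compose to zero. The hypothesis $\dim Z\le 1$ ensures that
there is only one differential to lift.
\end{rems}

\subsection{The theta divisor of a Jacobian}

The next statement is \cite[Thm.\ 1.3.1]{P}. As there, it comes from the description of the
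transform of a line bundle of degree $g-1$ given in \cite{BP}, which we recall in the proof.

\begin{cor}\label{theta-cor}
Let $J$ be the Jacobian of a smooth projective curve $C$ of genus $g\ge 1$, let $\Th\sub J$ be a
theta divisor, and let $j:\Th^{ns}\to J$ be the inclusion of its smooth locus. Then for some line
bundle $L$ on $\Th^{ns}$ the sheaf $j_*L$ is coherent and extends to a two-term complex of vector
bundles on $J^{NC}$.
\end{cor}

\begin{proof}
Take an Abel-Jacobi embedding $i:C\to\hat{J}$, so that $\PP$ restricts to a universal family
$(\PP_x)_{x\in J}$ of line bundles of degree $0$ on $C$. For a suitable line bundle $\xi$ of degree
$g-1$, the divisor $\Th$ is the locus where $H^0(C,\xi\ot\PP_x)\neq 0$. With its determinantal
scheme structure this locus is reduced and normal (see \cite[Ch.\ IV, \S\S 3--4]{ACGH}).

By Remarks \ref{two-term-rem}, $F(i_*\xi)$ is represented by a map of vector bundles $d:V^0\to V^1$
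which lifts to $J^{NC}$. Its fiber at $x$ computes $H^*(C,\xi\ot\PP_x)$, so the two ranks are equal
and $\det(d)$ is an equation of $\Th$. Hence $d$ is injective, and $\FF=\coker(d)$ is a maximal
Cohen-Macaulay sheaf of rank $1$ on $\Th$. Such a sheaf restricts to a line bundle $L$ on
$\Th^{ns}$, and $\FF=j_*L$ because $\Th\setminus\Th^{ns}$ has codimension $\ge 2$ in $\Th$.
The required extension is $F^{NC}(i_*\xi)[1]$.
\end{proof}

\section{Application to deformation quantization}

\subsection{Extensions to Moyal quantizations}

Let $\Pi$ be a constant Poisson bivector on $A$, and put
$\Pi_{ij}=\langle\Pi,e_i\wedge e_j\rangle\in\C$. Let $\WW_\Pi$ be the quotient of $\OO\ser[\![h]\!]$
by the closed two-sided ideal generated by the elements $e_ie_j-e_je_i-h\Pi_{ij}$. The derivations
$D_k$, extended $h$-linearly, kill these elements, so they act on $\WW_\Pi$. Their common kernel
$\DD_\Pi\sub\WW_\Pi$ is the {\it Moyal quantization} of $\Pi$, in Fedosov's description
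\cite{Fedosov}. Indeed, symmetrization identifies $\WW_\Pi$ with $\OO[\![e_1,\ldots,e_g,h]\!]$,
carrying the Moyal product in the variables $e_i$, and turns $D_k$ into $\pa_k+\pa/\pa e_k$. So
$\DD_\Pi$ consists of the Taylor series $f(x-e)$ with $f\in\OO[\![h]\!]$, and these multiply by the
Moyal formula. The map $\DD_\Pi\to\DD_\Pi/h\DD_\Pi=\OO$ sets $h$ and all the $e_i$ equal to zero.

\begin{cor}\label{moyal-cor}
{\rm (\cite[Cor.\ 2.2.3]{P})} If $E\in D^b(A)$ and the support of $\hat{F}(E)$ has dimension
$\le 1$, then for every constant $\Pi$ there is a bounded complex $E_\Pi$ of vector bundles over
$\DD_\Pi$ with $E_\Pi/hE_\Pi\simeq E$.
\end{cor}

\begin{proof}
We extend scalars, as in \cite{P}. The natural map $\OO\ser\to\WW_\Pi$ commutes with the $D_k$, so
it restricts to a homomorphism $\OO^{NC}\to\DD_\Pi$ compatible with the maps to $\OO$. Take
$E_\Pi=\DD_\Pi\ot_{\OO^{NC}}\wt{E}$, where $\wt{E}$ is the complex provided by Theorem
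\ref{main-thm}.
\end{proof}

\end{document}
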